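\documentclass[11pt]{article}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}
\pagestyle{plain}
\title{\bf The rocket equations for decay cascades\\ of particles with spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rocket equation for a cascade of decays is derived from the helicity
amplitudes, first nonrelativistically and then relativistically. If no level
has spin above $J$, the mean square recoil velocity is at most $1+8J(J+1)/3$
times the sum of the squared recoil velocities, and this constant is the best
possible. The mean Lorentz factor is an element of a product of $2\times2$
matrices. We identify the cascades in which it grows fastest. For every $J$ and
every recoil rapidity $\chi$, the optimal growth factor $\Gamma$ per decay
satisfies $\sqrt{\Gamma^2-1}\le(2J+1)(e^\chi-\Gamma)\le\sqrt{e^{2\chi}-1}$.
The Tsiolkovskii equation is the limit $J\to\infty$. At finite spin the
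effective exhaust velocity of a photon rocket is below the velocity of light,
and it tends to zero in the limit of continuous emission.
\end{abstract}

\section{Introduction}

An unstable particle or an excited nucleus often reaches its stable state
through a sequence of decays, and it recoils at every step. Pardy (2006) applied
the Tsiolkovskii equation to the one-photon decay of a nucleus and proposed that
all decays be studied as rockets. In the relativistic form (Ackeret, 1946), with
$\hbar=c=1$, the equation is
$$\eta=w\ln\frac{M_0}{M_N}. \eqno(1)$$
Here $\eta$ is the final rapidity, $M_0$ and $M_N$ are the initial and final
masses, and the exhaust velocity is $w=1$ for photons.

For one photon, eq.~(1) is pure kinematics. For many photons it requires all
recoils to point the same way. The later classical work also has collinear
emission as the optimum (Pavlov et al., 2021; Le, 2026). Fell (2026) obtains
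$w<1$ for gravitational radiation of limited multipole order, with the axis of
the source held fixed. The quantum treatments concern the mass change in one
decay (Sonnleitner et al., 2017) and the arrival probability of a rocket on a
line (Trillo et al., 2022).

An isolated particle can keep a direction only in its spin, and an emission
along the spin disturbs the spin. This effect is known in quantum information.
A spin $j$ survives a number of uses as a reference direction of order $j^2$
(Bartlett et al., 2006). The optimal disturbance in one measurement (Sacchi,
2007) and sequences of weak measurements (Rap\v can et al., 2011) have also been
studied. To our knowledge, the consequence for eq.~(1) has not been found.

We solve this problem by optimizing over all decay amplitudes and all sequences
of spins not exceeding $J$. For a cascade with recoil rapidities
$\chi_1,\dots,\chi_N$ we prove that the mean Lorentz factor obeys
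$$\langle\gamma\rangle\le\prod_{k=1}^N\Gamma_J(\chi_k),\qquad
\frac{\sqrt{\Gamma_J^2-1}}{2J+1}\le e^\chi-\Gamma_J(\chi)\le
\frac{\sqrt{e^{2\chi}-1}}{2J+1}. \eqno(2)$$
For equal $\chi_k$ and even $N$, the first bound is attained within a factor 2.
Equation (1) with $w=1$ corresponds to $\Gamma=e^\chi$. We show that it needs
$J^2\chi\gg1$, and we find the exact leading behaviour of $\Gamma_J$ both for
large spin and for small recoil. We begin with the standard description of one
decay, treat the nonrelativistic and the relativistic cascade, and then apply
the result to photon, hyperon and beta decays.

\section{The decay of a particle with spin}

Let a particle $A$ of mass $M$ and spin $j$ decay at rest into a particle $A'$
of mass $M'$ and spin $j'$, and an exhaust $X$ of mass $M_X$. The rapidity
$\chi>0$ of $A'$ is given by
$$\cosh\chi=\frac{M^2+M'^2-M_X^2}{2MM'}. \eqno(3)$$
So $\chi\le\ln(M/M')$, with equality for a massless exhaust.

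We use the helicity formalism (Jacob et al., 1959). When $A'$ recoils along the
third axis, the amplitude is a matrix $K_a$ from the spin space of $A$ to that
of $A'$. The index $a$ labels the state of $X$, which has angular momentum $h_a$
about this axis. For a photon $h_a=\pm1$. With ${\bf J}$ and ${\bf J}'$ the two
spin operators, the conservation of angular momentum and our normalization read
$$K_aJ_3-J_3'K_a=h_aK_a,\qquad \sum_a\Tr K_a^\dagger K_a=1. \eqno(4)$$
We call any set of matrices with these properties a decay. For the recoil
direction ${\bf n}=R{\bf e}_3$, where $R$ is a rotation, the amplitude is
$$K_a(R)=\sqrt{2j+1}\;U'(R)K_aU(R)^\dagger, \eqno(5)$$
where $U$ and $U'$ are the spin representations. A density matrix $\rho$ goes
over into $\sum_aK_a(R)\rho K_a(R)^\dagger dR$, with $dR$ the normalized
invariant measure. The trace of this matrix is the probability of the recoil.
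The spin of $A'$ refers to the rest frame reached by the pure boost along
${\bf n}$.

A cascade $A_0\to A_1\to\dots\to A_N$ is a composition of such maps. This is the
usual narrow-width description of sequential decays (Perotti et al., 2019; Wu et
al., 2024). It assumes that each level is one spin multiplet, that there is no
external field, and that quanta from different steps do not interfere. We
suppose throughout that all spins are at most $J$, where $2J$ is an integer.

Put $C=j(j+1)$, $C'=j'(j'+1)$ and $C_J=J(J+1)$. Let ${\bf s}={\bf J}/\sqrt C$ and
${\bf s}'={\bf J}'/\sqrt{C'}$, with ${\bf s}=0$ for spin zero. For sets of
matrices write $(P,Q)=\sum_a\Tr P_a^\dagger Q_a$ and $\|P\|^2=(P,P)$. We need the
real numbers
$$\begin{array}{c}
\mu=(K,Ks_3),\qquad \mu'=(K,s_3'K),\qquad r=(Ks_3,s_3'K),\\[2mm]
\tau=(Ks_1,s_1'K)+(Ks_2,s_2'K),\qquad \beta=r+\tau .
\end{array} \eqno(6)$$

The average of a function $F({\bf n})$ times an observable $O$ of $A'$ is
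represented on the spin space of $A$ by the operator
$$E[F,O]=\sum_a\int dR\,F({\bf n})\,K_a(R)^\dagger OK_a(R). \eqno(7)$$
With summation over $l$, we have
$$\begin{array}{c}
E[1,1]=1,\qquad E[n_l,s_l']=\mu',\\[2mm]
E[n_i,1]=\mu s_i,\qquad E[1,s_i']=\beta s_i,\qquad E[n_in_l,s_l']=rs_i .
\end{array} \eqno(8)$$
Indeed, the first two operators are scalars, so they are multiples of the
identity. The other three are vectors, so they are multiples of ${\bf s}$ by the
Wigner--Eckart theorem. To find the multiples we take the trace, after
contracting the vectors with ${\bf s}$. The integrands then do not depend on
$R$, and $R=1$ gives eq.~(8).

So $\mu$ measures the thrust along the spin, and $\beta$ is the fraction of the
polarization that survives the decay.

\section{The thrust and the loss of polarization}

Let $j,j'>0$. We define
$$q=\|Ks_3\|^2,\qquad p=1-q,\qquad g=\sqrt{p^2-\mu^2/C},$$
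and $q',p',g'$ in the same way from $\|s_3'K\|^2$, $\mu'$ and $C'$. Note that
$\mu^2\le q<1$. For $s_\pm=s_1\pm is_2$, the relation
$J_\pm J_\mp=C-J_3^2\pm J_3$ gives
$$\|Ks_\pm\|^2=p\pm\frac{\mu}{\sqrt C},\qquad
\|s_\pm'K\|^2=p'\mp\frac{\mu'}{\sqrt{C'}}. \eqno(9)$$
In particular $g$ and $g'$ are real. The number $\tau$ is the real part of
$$z=(Ks_+,s_+'K)=(s_-'K,Ks_-).$$
We apply the Schwarz inequality to both expressions and multiply the results.
This gives $|z|^4\le g^2g'^2$. Thus
$$|\tau|\le\sqrt{gg'},\qquad |r|\le\sqrt{qq'}. \eqno(10)$$
The first inequality is a finite-spin analogue of the uncertainty relation on
the sphere (Narcowich et al., 1996). If $j=0$ we put $q=g=0$, and likewise for
$j'=0$. Then eq.~(10) remains true.

Let $\delta=1-|\beta|$. For $j,j'>0$, eq.~(10) gives
$2\delta\ge(p-g)+(p'-g')$. We also have
$$p-g\ge\frac{\mu^2}{2Cp}\ge\frac{1}{2C_J}\,\frac{\mu^2}{1-\mu^2},$$
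and the same for the primed quantities. Since $t/(1-t)$ is convex, it follows
that $2C_J\delta\ge t/(1-t)$ for $t=(\mu^2+\mu'^2)/2$. Or,
$$\mu^2+\mu'^2\le\frac{4C_J\delta}{1+2C_J\delta}. \eqno(11)$$

We now sharpen this for small $\delta$ and prove that every decay satisfies
$$\mu^2+\mu'^2\le\kappa\,\delta,\qquad
\kappa=\left\{\begin{array}{ll}\frac83J(J+1)&\mbox{for any exhaust,}\\[1mm]
2J(J+1)&\mbox{for a photon.}\end{array}\right. \eqno(12)$$
If $jj'=0$, then $\delta=1$ and one of $\mu,\mu'$ vanishes. In this case
eq.~(12) is evident, because $\kappa\ge1$ unless $J=0$. So let $j,j'>0$.

The numbers in eq.~(6) are averages, with the weights $\Tr K_a^\dagger K_a$, of
their values for the single normalized matrices $K_a$. The function
$\mu^2+\mu'^2+\kappa|\beta|$ is convex. It is therefore enough to consider one
matrix $K$, with one value of $h$.

Rotations act on $K$ with the generators $K\mapsto J_i'K-KJ_i$. So $K$ is an
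orthogonal sum of multipoles $L=|j-j'|,\dots,j+j'$ with $L\ge|h|$. Let
$|c_L|^2$ be their squared norms. Expanding $\sum_i\|J_i'K-KJ_i\|^2$, we get
$$\beta=\sum_L|c_L|^2\,\frac{C+C'-L(L+1)}{2\sqrt{CC'}}. \eqno(13)$$
There are three cases.

First let $j\ne j'$, say $j>j'$. The extreme values of $L$ give
$-jj'\le\beta\sqrt{CC'}\le j'(j+1)$. Hence
$$2\delta\ge1-\beta^2\ge\frac{j-j'}{j(j'+1)}\ge\frac{j-j'}{C_J}.$$
So $2C_J\delta\ge1/2$ in general, and $2C_J\delta\ge1$ for a photon, where
$j-j'$ is an integer. Equation (11) then gives eq.~(12).

Next let $j=j'$, with $\beta<0$ or $h\ne0$. If $\beta<0$, eq.~(13) gives
$\delta\ge1/(j+1)$. If $\beta\ge0$ and $h\ne0$, then $L\ge1$ and
$\delta\ge1/C$. In both situations $2C_J\delta\ge1$, and eq.~(11) suffices
again.

There remains $j=j'$, $h=0$, $\beta\ge0$, which does not occur for a photon. Now
$K=\sum_Lc_L\phi_L$. The normalized multipole $\phi_L$ is a real polynomial in
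$s_3$ of degree $L$ and parity $(-1)^L$. These orthonormal polynomials satisfy
$s_3\phi_L=f_L\phi_{L+1}+f_{L-1}\phi_{L-1}$, with $f_0^2=1/3$ and $|f_L|\le1$.
So $4f_L^2\le\frac23(L+1)(L+2)$ for all $L\ge0$. We have
$\mu=\mu'=2\,{\rm Re}\sum_Lf_L\bar c_Lc_{L+1}$. The Schwarz inequality and
eq.~(13) give
$$\mu^2\le4\sum_Lf_L^2|c_{L+1}|^2\le\frac23\sum_LL(L+1)|c_L|^2
=\frac43\,C\delta. \eqno(14)$$
This completes the proof of eq.~(12).

\section{The cascade of the nonrelativistic particles}

Let the $k$-th decay give the recoil velocity $v_k{\bf n}_k$. The final velocity
in the rest frame of $A_0$ is ${\bf v}=\sum_kv_k{\bf n}_k$. Applying eq.~(8) from
the last decay backwards, we get for $k<l$
$$\langle{\bf n}_k\cdot{\bf n}_l\rangle=
\mu_k'\,\beta_{k+1}\cdots\beta_{l-1}\,\mu_l . \eqno(15)$$
This is the first-order term of the usual angular correlation (Biedenharn et
al., 1953).

Define $Y_0=0$ and $Y_l=\beta_lY_{l-1}+v_l\mu_l'$. Then
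$$\langle{\bf v}^2\rangle=\sum_lv_l^2+2\sum_lv_l\mu_lY_{l-1}.$$
For $\delta_l>0$ we have the elementary inequalities
$$Y_l^2\le(1-\delta_l)Y_{l-1}^2+\frac{v_l^2\mu_l'^2}{\delta_l},\qquad
2v_l\mu_lY_{l-1}\le\delta_lY_{l-1}^2+\frac{v_l^2\mu_l^2}{\delta_l}.$$
Their sum and eq.~(12) give
$2v_l\mu_lY_{l-1}\le Y_{l-1}^2-Y_l^2+\kappa v_l^2$. This also holds for
$\delta_l=0$, where $\mu_l=\mu_l'=0$. Summing over $l$, we obtain
$$\langle{\bf v}^2\rangle\le\left(1+\frac83J(J+1)\right)\sum_{k=1}^Nv_k^2 .
\eqno(16)$$

To see that the constant cannot be lowered, let $J>0$. Take $j=j'=J$ and
$K=\phi_0\cos\vartheta+\phi_1\sin\vartheta$, with a small $\vartheta>0$. This is
the interference of the $S$ and $P$ waves of a spinless exhaust. Then
$$\mu=\mu'=\frac{2}{\sqrt3}\sin\vartheta\cos\vartheta,\quad
1-\beta=\frac{\sin^2\vartheta}{C_J},\quad
\frac{2\mu^2}{1-\beta}=\frac83\,C_J\cos^2\vartheta. \eqno(17)$$
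For $N$ such decays with equal $v_k$, eq.~(15) shows that
$\langle{\bf v}^2\rangle/(Nv_1^2)$ tends to $1+2\mu^2/(1-\beta)$. As
$\vartheta\to0$, this approaches the constant in eq.~(16).

{\it So the root mean square velocity of a rocket with bounded spin grows at
most as $\sqrt N$, and eq.~(16) gives the best coefficient.} The Tsiolkovskii
equation would give a growth proportional to $N$.

\section{The cascade of the relativistic particles}

Let $B({\bf n},\chi)$ be the pure boost, and let ${\bf n}_k$ be measured in the
rest frame of $A_{k-1}$. The four-velocity of $A_N$ in the rest frame of $A_0$
is
$$(\gamma,\gamma{\bf v})=B({\bf n}_1,\chi_1)\cdots B({\bf n}_N,\chi_N)\,(1,{\bf 0}).$$
This product includes all Wigner rotations. We average it from the last decay
backwards.

Suppose that the mean final four-velocity, in the rest frame of $A'$, is
represented by the operator $(y_0,y_1{\bf s}')$, where $y_0$ and $y_1$ are
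numbers. This is true for $A'=A_N$, with $y_0=1$ and $y_1=0$. The boost
transforms this operator into the one with the time and space components
$$\begin{array}{c}
y_0\cosh\chi+y_1\sinh\chi\;{\bf n}\cdot{\bf s}',\\[2mm]
y_0\sinh\chi\;{\bf n}+y_1{\bf s}'+y_1(\cosh\chi-1)\,{\bf n}\,({\bf n}\cdot{\bf s}').
\end{array} \eqno(18)$$
By eq.~(8), its average has the same form on the spin space of $A$. The column
$y=(y_0,y_1)$ is replaced by $Ty$, where
$$T=\left(\begin{array}{cc}\cosh\chi&\mu'\sinh\chi\\ \mu\sinh\chi&b\end{array}\right),
\qquad b=r\cosh\chi+\tau . \eqno(19)$$
We label rows and columns by 0 and 1. Induction gives the exact rocket equation
of the cascade,
$$\langle\gamma\rangle=(T_1T_2\cdots T_N)_{00},\qquad
\langle\gamma{\bf v}\rangle=(T_1T_2\cdots T_N)_{10}\Tr(\rho\,{\bf s}), \eqno(20)$$
where $\rho$ and ${\bf s}$ refer to $A_0$. Since $b=\beta+r(\cosh\chi-1)$ and
$|r|\le1$, we also have
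$$|b|\le\cosh\chi-\delta. \eqno(21)$$

Now let us ask which cascade is the best rocket. Let $\Gamma_J(\chi)$ be the
maximum of the largest singular value $\|T\|$ over all decays with $j,j'\le J$.
By convexity it suffices to consider single matrices $K$, so the maximum exists.
For fixed $j,j',h$ and real unit vectors $x,y$, the number $x^{\rm t}Ty$ is a
tridiagonal quadratic form in at most $2J+1$ elements of $K$. So $\Gamma_J$ is
given by a finite problem which does not involve $N$. From eq.~(20), every
cascade satisfies
$$\langle\gamma\rangle\le\prod_{k=1}^N\Gamma_J(\chi_k). \eqno(22)$$
Since $e^\eta\le2\gamma$, the probability that the final rapidity exceeds
$\sum_k\ln\Gamma_J(\chi_k)+t$ is at most $2e^{-t}$.

The matrices $K_a^\dagger$ also satisfy eq.~(4), with $j$ and $j'$ exchanged and
$h_a$ replaced by $-h_a$. We call this the reversed decay; the mass decreases in
it as in any other decay. Reversal exchanges $\mu$ and $\mu'$ and preserves $r$
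and $\tau$. Thus it transposes $T$. We can then use the known fact that a set of
matrices closed under transposition reaches its largest growth rate on a product
of two factors (Plischke et al., 2008).

Choose a decay with $\|T\|=\Gamma_J(\chi)$. After a reversal if necessary,
$|\mu'|\ge|\mu|$. By eq.~(21), the matrix $G=TT^{\rm t}$ has $G_{00}\ge G_{11}$.
Its largest eigenvalue $\Gamma_J^2$ therefore has a unit eigenvector $x$ with
$x_0^2\ge1/2$. Let this decay alternate with its reverse. For even $N$, eq.~(20)
gives $\langle\gamma\rangle=(G^{N/2})_{00}\ge x_0^2\,\Gamma_J^N$.

{\it So among all cascades of an even number $N$ of decays with the recoil
rapidity $\chi$,}
$$\frac12\,\Gamma_J(\chi)^N\le\max\,\langle\gamma\rangle\le\Gamma_J(\chi)^N,
\eqno(23)$$
{\it and the lower bound is reached by one decay alternating with its reverse.}

\section{The Tsiolkovskii rocket equation for finite spin}

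We now prove the bounds on $\Gamma_J$ stated in eq.~(2). For real unit vectors
$x$ and $y$, put
$$P_0=x_0K,\quad P_1=x_1Ks_3,\quad Q_0=y_0K,\quad Q_1=y_1s_3'K.$$
Then
$$x^{\rm t}Ty=\cosh\chi\,[(P_0,Q_0)+(P_1,Q_1)]
+\sinh\chi\,[(P_0,Q_1)+(P_1,Q_0)]+x_1y_1\tau .$$
The first two terms form a positive definite scalar product of the pairs $P$ and
$Q$. The Schwarz inequality and eq.~(10) therefore give
$$|x^{\rm t}Ty|^2\le(x^{\rm t}Sx)(y^{\rm t}S'y),\qquad
S=\left(\begin{array}{cc}\cosh\chi&\mu\sinh\chi\\
\mu\sinh\chi&q\cosh\chi+g\end{array}\right), \eqno(24)$$
where $S'$ is formed from $\mu',q',g'$. So $\|T\|$ does not exceed the largest
of the eigenvalues of $S$ and $S'$.

Let $\lambda$ be the largest eigenvalue of $S$, and put
$$\ell=\sqrt{\lambda^2-1},\qquad \Delta=\lambda-\cosh\chi,\qquad \nu=2j+1.$$
We show that $Z=\lambda+\ell/\nu$ is at most $e^\chi$. If $\mu=0$, then
$\lambda=\cosh\chi$ because $q+g\le1$, and the claim is evident. So let
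$\mu\ne0$, which implies $j>0$ and $\Delta>0$. The characteristic equation is
$$\mu^2\sinh^2\chi=\Delta\,(\Delta q+\lambda p-g). \eqno(25)$$
Put $\xi=p/\mu^2$. From $q\ge\mu^2$ we have $1/\mu^2\ge1+\xi$. Using
$\nu^2=4C+1$, we get
$$0\le\frac{g^2}{\mu^4}\le\xi^2-\frac{1+\xi}{C}
=\left(\xi-\frac1{2C}\right)^2-\left(\frac{\nu}{2C}\right)^2 .$$
Since $\xi\ge0$ and $\nu>1$, this forces $\xi-1/(2C)\ge\nu/(2C)$. For
$u\ge u_0\ge0$ we have $\lambda u-\sqrt{u^2-u_0^2}\ge\ell u_0$. It follows that
$$\frac{\lambda p-g}{\mu^2}\ge\frac{\lambda+\nu\ell}{2C}.$$
Dividing eq.~(25) by $\mu^2$, we obtain
$$\sinh^2\chi-\Delta^2\ge\Delta\,\frac{2(\lambda+\nu\ell)}{\nu^2-1}. \eqno(26)$$
The left side equals $\ell^2-2\lambda\Delta$. So eq.~(26) says that
$2Z\Delta\le(1-\nu^{-2})\ell^2$. Or,
$$\cosh\chi\ge\lambda-\frac{(1-\nu^{-2})\ell^2}{2Z}
=\frac12\left(Z+\frac1Z\right).$$
As $Z\ge1$, this proves $Z\le e^\chi$. The same argument applies to $S'$. Since
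$Z$ increases with $\lambda$ and decreases with $j$, we conclude that
$$\Gamma_J+\frac{\sqrt{\Gamma_J^2-1}}{2J+1}\le e^\chi . \eqno(27)$$

For the opposite bound, let $j=j'=J>0$ and $\nu=2J+1$. Take $K$ proportional to
$e^{\sigma J_3}$, where $\sigma>0$ and $\cosh\sigma=e^\chi$. The mean of $J_3$
with the weights $e^{2\sigma m}$ is
$$\bar m=\frac\nu2\coth\nu\sigma-\frac12\coth\sigma,\qquad 0\le\bar m\le J.$$
We have $Ks_\pm=e^{\pm\sigma}s_\pm K$. The two expressions for $z$ in Section~3,
together with eq.~(9), give $\tau=e^{\mp\sigma}(p\pm\bar m/C_J)$. Therefore
$p=\tau\cosh\sigma$ and $r=1-p$, and
$$\tau=\frac{\bar m}{C_J\sinh\sigma}\le\frac{2}{\nu\sinh\sigma},\qquad
\mu=\mu'=\frac{\bar m}{\sqrt{C_J}}\ge\frac{2\bar m}{\nu}
\ge1-\frac{\coth\sigma}{\nu}.$$
For $x=(1,1)/\sqrt2$ we get
$$\begin{array}{rcl}
x^{\rm t}Tx&=&\displaystyle\cosh\chi+\mu\sinh\chi
-\frac\tau2\,(\cosh\chi\cosh\sigma-1)\\[3mm]
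&\ge&\displaystyle e^\chi-\frac{e^\chi\cosh\sigma-1}{\nu\sinh\sigma}
\;=\;e^\chi-\frac{\sinh\sigma}{\nu}.
\end{array}$$
Hence
$$\Gamma_J\ge e^\chi-\frac{\sqrt{e^{2\chi}-1}}{2J+1}. \eqno(28)$$
This holds also for $J=0$, where $\Gamma_0=\cosh\chi$.

{\it Equations (22), (27) and (28) prove eq.~(2) for all spins and all recoil
rapidities.}

\section{The exhaust velocity}

For a massless exhaust and equal recoils, $N\chi=\ln(M_0/M_N)$. Equation (23)
then takes the form
$$\frac12\left(\frac{M_0}{M_N}\right)^{w}\le\max\,\langle\gamma\rangle
\le\left(\frac{M_0}{M_N}\right)^{w},\qquad
w=\frac{\ln\Gamma_J(\chi)}{\chi}. \eqno(29)$$
The Lorentz factor of the classical rocket (1) lies between the same two bounds.
So $w$ is the highest effective exhaust velocity of a cascade. By eq.~(27) it is
always less than 1.

Let us first consider large spin, and put
$\epsilon=\sqrt{\coth(\chi/2)}/(2J+1)$. Equation (28) says that
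$\Gamma_J-1\ge(1-\epsilon)(e^\chi-1)$. For $\epsilon<1$ it follows that
$\sqrt{\Gamma_J^2-1}\ge(1-\epsilon)\sqrt{e^{2\chi}-1}$. The two bounds in
eq.~(2) thus agree within the factor $1-\epsilon$. We obtain the leading quantum
correction to the Tsiolkovskii equation,
$$1-w=\frac{\sqrt{1-e^{-2\chi}}}{(2J+1)\,\chi}\,\bigl(1+O(\epsilon)\bigr),
\qquad\epsilon\to0 . \eqno(30)$$
For $J^{-2}\ll\chi\ll1$ this is $1-w\simeq1/(J\sqrt{2\chi})$.

Now let us consider small recoil. For unit vectors $x$ and $y$, eqs.~(19) and
(21) give
$$|x^{\rm t}Ty|\le\cosh\chi-\frac\delta2(x_1^2+y_1^2)
+\sinh\chi\,(|\mu x_1|+|\mu'y_1|).$$
We maximize over $x_1$ and $y_1$ and use eq.~(12). If $\delta=0$, then
$\mu=\mu'=0$ and there is nothing to maximize. The result is
$$\|T\|\le\cosh\chi+\frac\kappa2\sinh^2\chi\le e^{(1+\kappa)\chi^2/2}. \eqno(31)$$
For the second inequality, put $t=\chi^2/2$. Then $\cosh\chi\le e^t$, so
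$\sinh^2\chi/\cosh\chi\le2\sinh t$. It remains to use
$1+\kappa\sinh t\le e^{\kappa t}$, which holds for $\kappa=0$ and for
$\kappa\ge1$.

For the decay (17) with fixed $\vartheta$, the matrix $T$ has the eigenvalue
$1+[\frac12+\mu^2/(1-\beta)]\chi^2+O(\chi^4)$. Letting $\chi\to0$ and then
$\vartheta\to0$, we see that the constant in eq.~(31) is the best possible for a
general exhaust. So
$$w\le\left(\frac12+\frac43J(J+1)\right)\chi,\qquad
\lim_{\chi\to0}\frac w\chi=\frac12+\frac43J(J+1). \eqno(32)$$

{\it The exhaust velocity is proportional to $J^2\chi$ for soft quanta, and for
$\chi\le1$ it approaches the velocity of light exactly when
$J^2\chi\to\infty$.}

\section{The photon rocket and the M\"ossbauer nucleus}

Let $\Gamma_J^{\rm ph}$ and $w^{\rm ph}$ be defined as before, with every exhaust
a single photon. The reverse of a photon decay is a photon decay, so eqs.~(22),
(23), (27) and (29) remain valid. Equation (31) holds with $\kappa=2J(J+1)$.
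Every photon cascade, with equal or unequal steps, therefore satisfies
$$\ln\langle\gamma\rangle\le\left(J^2+J+\frac12\right)
\Bigl(\max_k\chi_k\Bigr)\ln\frac{M_0}{M_N}. \eqno(33)$$

The limit of continuous emission is $\max_k\chi_k\to0$ at a fixed mass ratio. It
is the limit in which eq.~(1) is usually derived. Equation (33) shows that a
rocket of bounded spin stays at rest in this limit. For the 14.4~keV line of
${}^{57}$Fe we have $\chi\approx2.7\times10^{-7}$. A cascade with recoils of this
size needs spins above $10^3$ to reach $w=1/2$.

The order $J^2\chi$ is attained by photons. Take $j=J\ge1$, $j'=J-1$, and the
pure dipole $L=1$ with $h=1$. The projection theorem gives the means $(J+1)/2$
for $J_3$ and $(J-1)/2$ for $J_3'$. With eq.~(13), we have
$$\mu=\sqrt{\frac{J+1}{4J}},\qquad \mu'=\sqrt{\frac{J-1}{4J}},\qquad
\beta=\sqrt{1-\frac1{J^2}} .$$
The largest eigenvalue of $TT^{\rm t}$ is
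$$1+\left(1+\frac{\mu^2+\mu'^2+2\beta\mu\mu'}{1-\beta^2}\right)\chi^2+O(\chi^4)
=1+\left(J^2+\frac12\right)\chi^2+O(\chi^4).$$
Thus $\liminf_{\chi\to0}w^{\rm ph}/\chi\ge J^2/2+1/4$.

The large-spin correction is attained by photons too. Fix $\chi$, let again
$\cosh\sigma=e^\chi$, and take $j=J$, $j'=J-1$ and
$$K=\sum_{k=0}^{2J-2}c_k\,|J-1-k\rangle\langle J-k|,\qquad c_k\propto e^{-\sigma k}.$$
On the $k$-th term, both $s_3$ and $s_3'$ equal $1-(k+\frac12)/J$. The
coefficient of $c_kc_{k+1}$ in $\tau$ is $2(k+1)/J$. These values have errors
$O((k+1)^2/J^2)$, uniformly in $k$. Summing the geometric series, we get up to
$O(J^{-2})$
$$\mu=\mu'=1-\frac{\coth\sigma}{2J},\qquad r=1-\frac{\coth\sigma}{J},\qquad
\tau=\frac{1}{J\sinh\sigma}.$$
For $x=(1,1)/\sqrt2$ this gives $x^{\rm t}Tx=e^\chi-\sinh\sigma/(2J)+O(J^{-2})$.
Together with eq.~(27), it proves that
$$\Gamma_J^{\rm ph}=\frac M{M'}\left(1-\frac1{2J}\sqrt{1-\frac{M'^2}{M^2}}
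+O(J^{-2})\right). \eqno(34)$$

The optimal decays above violate parity. If parity is conserved and the levels
have definite parity, a reflection in a plane through the recoil axis reverses
$J_3$ and $J_3'$. Then $\mu=\mu'=0$, all the matrices $T_k$ are diagonal, and
eq.~(20) reduces to
$$\langle\gamma\rangle=\prod_{k=1}^N\frac{M_{k-1}^2+M_k^2}{2M_{k-1}M_k},\qquad
\langle\gamma{\bf v}\rangle=0 . \eqno(35)$$
This is the rocket equation for an ordinary gamma cascade of a free nucleus,
whatever its spins, multipole mixings and initial polarization.

\section{Decay of hyperons}

For $J=1/2$ the optimum has a closed form. The decay of a spin-1/2 hyperon into a
spin-1/2 baryon and a pion has $h=0$. Its matrix $K$ is diagonal, with elements
$t_+$ and $t_-$. In terms of the parameters $\alpha=|t_+|^2-|t_-|^2$ and
$\tilde\gamma=2\,{\rm Re}\,t_+\bar t_-$ (Lee et al., 1957), we have
$$\mu=\mu'=\frac{\alpha}{\sqrt3},\qquad b=\frac{\cosh\chi+2\tilde\gamma}{3},\qquad
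\alpha^2+\tilde\gamma^2\le1. \eqno(36)$$
For the cascade $\Xi\to\Lambda\pi$, $\Lambda\to p\pi$, eq.~(20) gives
$$\langle\gamma\rangle=\cosh\chi_1\cosh\chi_2
+\frac13\,\alpha_\Xi\alpha_\Lambda\sinh\chi_1\sinh\chi_2 .$$
This agrees with the known proton distribution
$1+\alpha_\Xi\alpha_\Lambda\cos\theta$.

The matrix $T$ is symmetric with positive trace, so $\|T\|$ is its largest
eigenvalue. We write it as $\cosh\chi+t\sinh^2\chi$, where $0\le t\le1$ by
eq.~(31). The characteristic equation gives
$$3t^2\sinh^2\chi+2t\cosh\chi=\alpha^2+2\tilde\gamma t\le1+t^2,$$
with equality for $\tilde\gamma=t$ and $\alpha^2=1-t^2$. The inequality is the
same as $(1-t\cosh\chi)^2\ge4t^2\sinh^2\chi$. For $0\le t\le1$ it means
$t\le1/(\cosh\chi+2\sinh\chi)$.

The other decays with spins at most $1/2$ are not better. For $h=\pm1$, the
matrix $T$ differs from the case $\alpha=1$, $\tilde\gamma=0$ only by the signs
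of rows and columns. If a spin is zero, a row or a column is in addition replaced
by zeros. Hence
$$\Gamma_{1/2}(\chi)=\cosh\chi+\frac{\sinh^2\chi}{\cosh\chi+2\sinh\chi}. \eqno(37)$$
For $e^\chi=2$ this gives $\Gamma_{1/2}=16/11$, in place of the classical
value~2.

\section{The beta decays and the branching decays}

The exhaust may consist of several particles, as in beta decay. At a fixed
invariant mass $M_X$, their relative momenta and helicities can be included in
the index $a$, in a basis with definite $h_a$. The sums over $a$ may become
integrals, and the proofs are unchanged.

A level may also have several channels, with different $M'$, $j'$ and $M_X$. As
in the first identity of eq.~(8), the probability of a channel is represented by
a scalar operator. So it does not depend on the spin state. Conditioning on the
whole sequence of channels therefore leaves a cascade of normalized decays of the
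kind treated above. Equations (16), (20) and (22) hold for each such sequence. In
particular, for any decay scheme with spins at most $J$,
$$\left\langle\frac{\gamma}{\prod_k\Gamma_J(\chi_k)}\right\rangle\le1, \eqno(38)$$
where the rapidities $\chi_k$ and the number of decays may now be random.

\section{Discussion}

We have replaced the Tsiolkovskii equation for decays by the exact equation (20)
and determined the best exhaust velocity which it allows. No assumption on the
formation time of the quanta was needed. A limit on the directivity of one
emission gives an exhaust velocity that does not depend on the size of the
quanta. In a cascade the loss of polarization accumulates, and the exhaust
velocity is governed by $J^2\chi$.

The constants in eqs.~(16), (30), (32), (34) and (37) are optimal among all
amplitudes allowed by rotational invariance. We do not claim that the known
interactions supply these amplitudes. The optimality refers to the mean Lorentz
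factor, or to the mean square velocity. For the typical rapidity we have proved
only the upper bound. For soft photons we have determined the coefficient of
$\chi$ in $w^{\rm ph}$ only within a factor, which tends to 2 at large spin.

The proofs use the fact that every level is a single spin multiplet. They do not
cover a rocket that keeps coherent superpositions of degenerate multiplets, such
as a rigid rotor, or a nucleus whose direction is held by a crystal or by an
external field.

\vspace{10mm}
\noindent{\bf References}
\vspace{5mm}

\noindent
Ackeret, J. (1946). Zur Theorie der Raketen, {\it Helv. Phys. Acta} {\bf 19},
103.\\[2mm]
Bartlett, S. D., Rudolph, T., Spekkens, R. W. and Turner, P. S. (2006).
Degradation of a quantum reference frame, {\it New J. Phys.} {\bf 8}, 58.\\[2mm]
Biedenharn, L. C. and Rose, M. E. (1953). Theory of angular correlation of
nuclear radiations, {\it Rev. Mod. Phys.} {\bf 25}, 729.\\[2mm]
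Fell, S. D. B. (2026). The gravitational engine: generating steady thrust from
asymmetric gravitational wave emission, arXiv:2612.13617.\\[2mm]
Jacob, M. and Wick, G. C. (1959). On the general theory of collisions for
particles with spin, {\it Ann. Phys.} {\bf 7}, 404.\\[2mm]
Le, A. T. (2026). Radiative steering of warp shells, arXiv:2606.22531.\\[2mm]
Lee, T. D. and Yang, C. N. (1957). General partial wave analysis of the decay of
a hyperon of spin 1/2, {\it Phys. Rev.} {\bf 108}, 1645.\\[2mm]
Narcowich, F. J. and Ward, J. D. (1996). Nonstationary wavelets on the
$m$-sphere for scattered data, {\it Appl. Comput. Harmon. Anal.} {\bf 3},
324.\\[2mm]
Pardy, M. (2006). The rocket equations for decays of elementary particles,
hep-ph/0608165.\\[2mm]
Pavlov, Yu. V. and Zaslavskii, O. B. (2021). Particle decay, Oberth effect and a
relativistic rocket in the Schwarzschild background, arXiv:2111.09240.\\[2mm]
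Perotti, E., F\"aldt, G., Kupsc, A., Leupold, S. and Song, J. J. (2019).
Polarization observables in $e^+e^-$ annihilation to a baryon-antibaryon pair,
{\it Phys. Rev. D} {\bf 99}, 056008.\\[2mm]
Plischke, E. and Wirth, F. (2008). Duality results for the joint spectral radius
and transient behavior, {\it Linear Algebra Appl.} {\bf 428}, 2368.\\[2mm]
Rap\v can, P., Calsamiglia, J., Mu\~noz-Tapia, R., Bagan, E. and Bu\v zek, V.
(2011). Scavenging quantum information: multiple observations of quantum
systems, {\it Phys. Rev. A} {\bf 84}, 032326.\\[2mm]
Sacchi, M. F. (2007). Information-disturbance tradeoff for spin coherent state
estimation, {\it Phys. Rev. A} {\bf 75}, 012306.\\[2mm]
Sonnleitner, M., Trautmann, N. and Barnett, S. M. (2017). Will a decaying atom
feel a friction force?, {\it Phys. Rev. Lett.} {\bf 118}, 053601.\\[2mm]
Trillo, D., Le, T. P. and Navascu\'es, M. (2022). Quantum advantages for
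transportation tasks: projectiles, rockets and quantum backflow,
arXiv:2209.00725.\\[2mm]
Wu, S., Qian, C., Yang, Y.-G. and Wang, Q. (2024). Generalized quantum
measurement in spin-correlated hyperon-antihyperon decays, arXiv:2402.16574.

\end{document}
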